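\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mdframed}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{How Many Queries Does It Take to Learn a Bounded Contract?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a principal who learns a contract by offering payments to an unknown agent and observing the outcomes of the agent's hidden actions. Under stochastic dominance and diminishing returns, Chen, Chen, Deng, and Huang learn an $\eps$-optimal $H$-bounded contract on $m$ outcomes with $\tilde O(m^{11}H^{10}/\eps^{20})$ queries. Under the same assumptions, we give two polynomial-time algorithms that use $\tilde O(m^{3/2}H^{3/2}/\eps^5)$ and $\tilde O(m^7H^2/\eps^4)$ queries. We also prove a lower bound of $\tilde\Omega(mH^{3/2}/\eps^4)$ for $\mathrm{polylog}(H/\eps)\le m\le 1/\eps$. Thus, among polynomial bounds, the best exponent of $1/\eps$ is $4$ and the best exponent of $H$ is $3/2$. In the online problem, the best exponent of the horizon is $4/5$. Finally, we show that the query complexity becomes exponential if either assumption is dropped.
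\end{abstract}

\section{Introduction}

In the hidden-action model, a principal pays an agent according to the outcome of a project, because the agent's effort cannot be observed. A good contract depends on the costs and outcome distributions of the agent's actions. A principal who does not know them has to experiment: it offers a contract, sees one of $m$ outcomes, and tries again.

The study of this learning problem began with Ho, Slivkins, and Vaughan~\cite{HSV}. For general instances it is exponentially hard in $m$, even when payments are bounded~\cite{ZBY,ASZ}. Chen, Chen, Deng, and Huang~\cite{CCDH} showed that two classical assumptions remove this obstacle. \emph{First-order stochastic dominance} (FOSD) says that more effort gives better outcomes. The \emph{concavity of distribution function property} (CDFP) says that the returns to effort diminish. Under both, their main theorem finds a contract within $\eps$ of the best one with payments at most $H$, using
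\[
\tilde O\big(m^{11}H^{10}/\eps^{20}\big)
\]
queries. To our knowledge, this is still the best polynomial bound in that generality.

\subsection{Our Results}

The theorem of \cite{CCDH} leaves two questions. The first concerns the degree of the polynomial.
\begin{quote}
\emph{At what rate can bounded contracts be learned under FOSD and CDFP?}
\end{quote}
The second is the basic case of an open question in \cite{CCDH} about weaker assumptions.
\begin{quote}
\emph{Would one of the two assumptions suffice?}
\end{quote}

\subsubsection*{Learnability of Bounded Contracts}

We give two algorithms and a lower bound.
\begin{center}
\begin{tabular}{lll}
\toprule
 & Queries & Comment\\
\midrule
\cite{CCDH} & $\tilde O(m^{11}H^{10}/\eps^{20})$ & \\
Theorem~\ref{thm:first} & $\tilde O(m^{3/2}H^{3/2}/\eps^{5})$ & optimal exponent of $H$\\
Theorem~\ref{thm:second} & $\tilde O(m^{7}H^{2}/\eps^{4})$ & optimal exponent of $1/\eps$\\
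Theorem~\ref{thm:lower} & $\tilde\Omega(mH^{3/2}/\eps^{4})$ & for $\mathrm{polylog}(H/\eps)\le m\le1/\eps$\\
\bottomrule
\end{tabular}
\end{center}
Here optimality is among bounds polynomial in $m$, $H$, and $1/\eps$. In the same sense, the optimal regret over $T$ rounds is $\tilde\Theta(T^{4/5})$ (Corollary~\ref{cor:regret} and Theorem~\ref{thm:regret}). The previous exponents were $20/21$ from \cite{CCDH} and $2/3$ from the two-outcome lower bound of \cite{ZBY}.

As in \cite{CCDH}, the output is $H$-bounded but the queries may pay more. Our queries pay at most $10mH$, whereas the payments in \cite{CCDH} grow polynomially with $1/\eps$.

\subsubsection*{Summary of Techniques}

Both algorithms work with the \emph{agent's} utility $U$, a convex function of the contract. Each observed outcome is an unbiased subgradient of $U$. By the known robustification argument~\cite{DRT,ZBY,CCDH}, it suffices to control $U$ up to an error of order $\eps^2$.

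The first ingredient is a set of $\tilde O(\sqrt{mH}/\eps)$ actions, one of which is nearly as good as the optimal action. For each of them, stochastic descent finds a cheap contract under which the agent imitates it. This gives the first algorithm.

The second ingredient is integration. Instead of estimating the response to each of many threshold contracts, as \cite{CCDH} do, we average single outcomes over random payments. This estimates $U$ along a ray at the usual square-root rate. Concave duality then recovers all relevant actions at once, except those of nearly zero cost.

These cheap actions matter because the agent may deviate to them. Our third ingredient measures the gain from such a deviation without learning the action. We move the contract toward the principal's values until the cheap actions are no longer chosen, and integrate along the way. A small gain needs only a short path, so the measurement has small \emph{relative} error. This is enough to run an ellipsoid method.

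\subsubsection*{Hardness of Learning Bounded Contracts}

Our lower bounds hide a secret in the outcome distribution of one action. An agent's indifference between two distant actions can be located precisely by binary search, which would leak the secret. We prevent this by surrounding the hidden action with \emph{guards}, so that the agent only ever switches between it and a nearly identical action. Two variants of the construction answer the second question: with only FOSD, or only CDFP, learning takes $2^{\Omega(m)}$ queries (Theorem~\ref{thm:assumptions}).

\subsection{Further Related Work}

\paragraph{Learning Contracts.}
For general instances and fixed $m$, Ai, Simchi-Levi, and Zhong~\cite{ASZ} sharpen the bounds of Zhu et al.~\cite{ZBY} to a minimax regret of $\tilde\Theta(T^{m/(m+1)})$. The hard instances in both papers have exponentially many actions, while those of Theorem~\ref{thm:assumptions} have $O(m)$. Bacchiocchi et al.~\cite{BCMG} obtain regret $\tilde O(T^{4/5})$ with a factor exponential in the number of actions. Zuo~\cite{Zuo} gives a simpler and more sample-efficient alternative to \cite{CCDH} for continuous actions under regularity conditions, and competes with \emph{monotone} contracts. We make neither restriction. Agents with random types are studied in \cite{DFPS,PBC}, among others.

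\paragraph{Optimization from Responses and Noisy Values.}
Inducing a target action by gradient descent on observed responses is an idea of Roth, Ullman, and Wu~\cite{RUW}. Stochastic approximation for each target in an exponentially large grid is used in \cite{ASZ}. Our update is the unnormalized exponentiated gradient rule~\cite{KW}. Approximating a concave function within $\xi$ by about $\xi^{-1/2}$ chords is classical~\cite{Rote}. Cutting-plane methods from noisy values go back to \cite{NY}. Our version uses the smoothing identity of \cite{FKM} and, like Carpentier~\cite{Car}, first moves to a good cutting point.

\section{Preliminaries}

\paragraph{Notations.}
We write $d=m-1\ge1$ and $\gamma=\eps/100$, where $0<\eps<1/2$. The vector $e_\omega$ is a standard basis vector. The notation $\tilde O$ hides powers of $\log(mH/\eps\delta)$, or of $\log(mHT)$ for regret. Running time counts arithmetic operations.

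\subsection{Basic Model}

The outcomes are $0,\dots,d$, with known values $0\le v_0\le\dots\le v_d\le1$. The agent has a possibly infinite set of actions, each with a cost in $[0,1]$ and an outcome distribution. A null action costs $0$ and always yields outcome $0$. The \emph{welfare} of an action is its expected value minus its cost.

A contract is a vector $p\in\mathbb R_{\ge0}^m$. The agent responds with an action that maximizes expected payment minus cost, breaking ties for the principal; such a response is assumed to exist. Let $U(p)\ge0$ be the agent's utility. The principal's utility $u(p)$ is the welfare of the response minus $U(p)$.

\subsection{Bounded Contracts and Contract Queries}

For $H\ge1$, a contract is \emph{$H$-bounded} if it lies in $[0,H]^m$. Let $p^*$ be a best such contract, and let $\OPT_H=u(p^*)\in[0,1]$.

A \emph{query} names a contract and returns an independent outcome of the agent's response. The learner knows nothing about the actions. With probability $1-\delta$, it must output an $H$-bounded $p$ with $u(p)\ge\OPT_H-\eps$. In the online version, the \emph{regret} of offering $p^1,\dots,p^T$ is $\E\sum_t(\OPT_H-u(p^t))$.

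Our algorithms compute polynomially many estimates, each with failure probability $\delta/\mathrm{poly}(mH/\eps\delta)$. We argue on the event that all are accurate. Every loop is cut off at the bound proved for it, so the query bounds hold unconditionally.

\subsection{Assumptions and Representation of an Instance}

For $1\le i\le d$, view the probability of an outcome at least $i$ as a function of the action's cost. FOSD says that these $d$ functions are non-decreasing. CDFP says that they are concave on the set of costs.

Under both assumptions, we follow \cite[Section~2.4]{CCDH} and extend them to non-decreasing concave functions $F_1,\dots,F_d$ on $[0,1]$, linearly between actions and constantly beyond the largest cost. Let $f(c)$ be the distribution with these tail probabilities, and let $c(p)$ be the cost of the response to $p$. The added points are never better for the agent than all real actions. Hence
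\[
U(p)=\max_{c\in[0,1]}\ell_c(p),\qquad
\ell_c(p):=\ip{f(c)}{p}-c=p_0+\sum_{i=1}^d(p_i-p_{i-1})F_i(c)-c ,
\]
and $c(p)$ attains the maximum. So $U$ is convex, $U(0)=0$, and $f(c(p))$ is a subgradient at $p$. Integrating the subgradient gives the envelope formula
\begin{equation}\label{eq:envelope}
U(p')-U(p)=\int_0^1\ip{f(c(p+t(p'-p)))}{p'-p}\,dt .
\end{equation}

Define the contract $z$ by $z_\omega=\omega/d$, and let $Z(c)=\ip{f(c)}{z}=\frac1d\sum_iF_i(c)$. The response $c(rz)$ maximizes $rZ(c)-c$, so it is non-decreasing in $r>0$. Moreover,
\begin{equation}\label{eq:top}
c(p)\le c(rz)\qquad\text{for all $H$-bounded $p$ and all $r>dH$.}
\end{equation}
Indeed, if $c>a=c(rz)$, then $\ell_c(p)-\ell_a(p)\le dH(Z(c)-Z(a))-(c-a)\le(dH/r-1)(c-a)<0$.

For $t\in[0,1]$, write $p[t]=p+t(v-p)$. This contract is $H$-bounded whenever $p$ is. We use robustification~\cite{DRT,ZBY,CCDH} in the following form.

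\begin{lemma}[Robustification]\label{lem:robust}
For every contract $p$,
\[
u(p)\le\frac{U(p[\gamma])-U(p)}{\gamma}\le\frac{u(p[\gamma])}{1-\gamma}.
\]
\end{lemma}
\begin{proof}
These are the subgradient inequalities at $p$ and at $p[\gamma]$, since $u(p)=\ip{f(c(p))}{v-p}$ and $v-p[\gamma]=(1-\gamma)(v-p)$.
\end{proof}

\begin{lemma}[Chords]\label{lem:chord}
Let $h_1,\dots,h_d$ be concave on $[a,b]$. Suppose that all difference quotients of their average $h$ lie in $[s,(1+\theta)s]$ for some $s>0$. If $|w_i|\le W$ for all $i$, then on $[a,b]$ the function $\sum_iw_ih_i(c)-c$ exceeds the larger of its endpoint values by at most $dW\theta\,(h(b)-h(a))$.
\end{lemma}
\begin{proof}
At any $c$, the function $h$ exceeds its chord by at most $\theta s(b-a)\le\theta(h(b)-h(a))$. The corresponding excesses of the $h_i$ are nonnegative, and their sum is $d$ times that of $h$. So replacing each $h_i$ by its chord changes the function by at most the stated amount. The resulting function is affine and is maximized at an endpoint.
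\end{proof}

\section{Learnability of Bounded Contracts}\label{sec:upper}

\subsection{Optimal Dependence on the Payment Bound}

\begin{theorem}\label{thm:first}
Under FOSD and CDFP, an $\eps$-optimal $H$-bounded contract can be learned in polynomial time with
\[
\tilde O\big(m^{3/2}H^{3/2}/\eps^5\big)
\]
queries, each paying at most $10mH$.
\end{theorem}

\paragraph{Algorithm Outline.}
We collect contracts of the form $rz$ and call their responses \emph{anchors}. We do not know the anchors' costs, but we can sample their outcomes. For each anchor $a$, we minimize the convex function
\[
\Psi_a(p)=U(p)-\ell_a(p[\gamma]).
\]
This is useful because Lemma~\ref{lem:robust} gives $u(p[\gamma])\ge-\frac{1-\gamma}{\gamma}\Psi_a(p)$.

\begin{mdframed}
\emph{Step I: Anchoring.} Let $\kappa=\gamma/\sqrt{dH}$. Start with the grid $r=\gamma^2e^{j\kappa}$, $j=0,1,\dots$, ending at the first point above $2dH$. At every grid point, estimate $Z(c(rz))$ within $\kappa$. While some neighbors $r<r'$ have estimates that increase by more than $3\kappa^2/\ln(r'/r)$, insert the point $\sqrt{rr'}$.

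\medskip\noindent
\emph{Step II: Descent.} For each grid point $r$, do the following $O(\log(2/\delta))$ times. Start from $p^1=(H,\dots,H)$. For $t=1,\dots,N=\lceil mH/\gamma^4\rceil$, query $p^t$ and $rz$, obtaining outcomes $\omega$ and $\omega'$, and set
\[
g^t=e_\omega-(1-\gamma)e_{\omega'},\qquad p^{t+1}_i=\min\{H,\;p^t_i\exp(-\gamma^2g^t_i)\}.
\]
Make $\bar p[\gamma]$ a candidate, where $\bar p$ is the average of $p^1,\dots,p^N$.

\medskip\noindent
\emph{Step III: Selection.} Query each candidate $\tilde O(H/\gamma^2)$ times, and return the one with the largest average utility for the principal.
\end{mdframed}

\begin{lemma}\label{lem:anchor}
Step I uses $\tilde O(\kappa^{-3})$ queries and yields $\tilde O(1/\kappa)$ anchors. Some anchor $a$ and some $H$-bounded $x$ satisfy $\Psi_a(x)\le-\gamma\OPT_H+10\gamma^2$.
\end{lemma}
\begin{proof}
An interval $[r,r']$ has \emph{width} $w=\ln(r'/r)\le\kappa$ and \emph{rise} $Z(c(r'z))-Z(c(rz))\ge0$. It is split only if its rise exceeds $3\kappa^2/w-2\kappa\ge\kappa^2/w$. The rises of intervals of equal width sum to at most $1$, so at most $w/\kappa^2$ of them are split. Summing over $w=\kappa,\kappa/2,\dots$ gives at most $2/\kappa$ insertions. Each estimate takes $\tilde O(\kappa^{-2})$ queries, which proves the first claim.

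A final interval has rise at most $5\kappa^2/w$. Between its two anchors, the difference quotients of $Z$ lie in $[1/r',1/r]$, by concavity and the optimality of the anchors. Apply Lemma~\ref{lem:chord} to the $F_i$, with $W=H$ and $\theta=e^w-1\le2w$. It shows that if $p$ is $H$-bounded and $c(p)$ lies between these anchors, then one of them has $\ell_a(p)\ge U(p)-10\gamma^2$.

Let $a_0=c(\gamma^2z)$ be the first anchor. If $c(p^*[\gamma])\ge a_0$, then by \eqref{eq:top} and Lemma~\ref{lem:robust}, some anchor has
\[
\Psi_a(p^*)\le U(p^*)-U(p^*[\gamma])+10\gamma^2\le-\gamma\OPT_H+10\gamma^2 .
\]
Otherwise, FOSD gives $\ip{f(a_0)}{v}\ge u(p^*[\gamma])\ge\OPT_H-\gamma$. Also $a_0\le\gamma^2$, because $U(\gamma^2z)\ge0$. Hence $\Psi_{a_0}(0)=a_0-\gamma\ip{f(a_0)}{v}\le-\gamma\OPT_H+2\gamma^2$.
\end{proof}

\begin{lemma}\label{lem:descent}
For the anchor of Lemma~\ref{lem:anchor}, each run of Step II has $u(\bar p[\gamma])\ge\OPT_H-62\gamma$ with probability at least $1/2$.
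\end{lemma}
\begin{proof}
Let $x$ be as in Lemma~\ref{lem:anchor}, and let $D(p)=\sum_i(x_i\ln(x_i/p_i)-x_i+p_i)\ge0$. Then $D(p^1)\le mH$. The $i$-th term increases in $p_i$ for $p_i\ge x_i$, so truncating at $H$ cannot increase $D$. Since $e^{-y}\le1-y+y^2$ for $|y|\le1$,
\begin{equation}\label{eq:step}
D(p^{t+1})\le D(p^t)-\gamma^2\ip{g^t}{p^t-x}+\gamma^4\sum_ip^t_i(g^t_i)^2 .
\end{equation}
Given $p^t$, the mean of $g^t$ is $f(c(p^t))-(1-\gamma)f(a)$, a subgradient of $\Psi_a$ at $p^t$. The mean of the last sum is at most
\[
\ip{f(c(p^t))}{p^t}+\ip{f(a)}{p^t}\le2U(p^t)+2\le4+2\Psi_a(p^t)/\gamma ,
\]
where the last step uses $\ell_a(p[\gamma])=(1-\gamma)\ell_a(p)+\gamma\ell_a(v)\le(1-\gamma)U(p)+\gamma$.

Let $\bar\Psi=\frac1N\sum_t\E\Psi_a(p^t)$. Summing \eqref{eq:step} gives $\bar\Psi-\Psi_a(x)\le5\gamma^2+2\gamma\bar\Psi$. Therefore $\E\Psi_a(\bar p)\le\bar\Psi\le-\gamma\OPT_H+30\gamma^2$, and so $\E u(\bar p[\gamma])\ge\OPT_H-31\gamma$. Now apply Markov's inequality to $\OPT_H-u(\bar p[\gamma])\ge0$.
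\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
With high probability, some candidate has utility at least $\OPT_H-62\gamma$. By Chernoff bounds, Step III estimates each expected value within $\gamma$ and each expected payment $\pi$ within $\gamma\max\{1,\pi\}$. A candidate with $\pi>3$ has estimated utility below $-1$ and is not selected. The other utilities are estimated within $4\gamma$. The total loss is thus at most $70\gamma<\eps$. Step II dominates the query count, with $\tilde O(\kappa^{-1}mH/\gamma^4)$ queries.
\end{proof}

\subsection{Optimal Dependence on the Accuracy}

Our main theorem saves one more factor of $1/\eps$.

\begin{theorem}\label{thm:second}
Under FOSD and CDFP, an $\eps$-optimal $H$-bounded contract can be learned in polynomial time with
\[
\tilde O\big(m^7H^2/\eps^4\big)
\]
queries, each paying at most $10mH$.
\end{theorem}

\begin{corollary}\label{cor:regret}
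Under FOSD and CDFP, regret $\tilde O(m^{8/5}H^{3/5}T^{4/5})$ is achievable with payments at most $10mH$.
\end{corollary}
\begin{proof}
Let $\eps=(m^8H^3/T)^{1/5}$ and $\delta=1/T$. If $\eps\ge1/2$, always offer the zero contract. Otherwise, run the learner, at regret $O(mH)$ per query, and then keep offering its output.
\end{proof}

\paragraph{Algorithm Outline.}
The first algorithm spends about $\eps^{-4}$ queries on each anchor. We now spend that many only once, to build an empirical model, and then about $\eps^{-2}$ on each of about $1/\eps$ \emph{targets}.

\begin{mdframed}
\emph{Step I: Integration.} Learn affine functions $\tilde\ell_c$ and a set of targets (Lemma~\ref{lem:model}).

\medskip\noindent
\emph{Step II: Search.} For each target $a$, run a binary search over the multiples $\tau$ of $\gamma$ in $[0,1]$. To test $\tau$, apply Lemma~\ref{lem:convex} to the convex function
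\[
\phi_{a,\tau}(p)=\max\big\{\gamma^2,\ U(p)-\tilde\ell_a(p),\ \gamma\big(\tau-\tilde\ell_a(v)+\tilde\ell_a(p)\big)\big\},
\]
evaluating it by Lemma~\ref{lem:evaluate}. If a point $p$ is returned, make $p[\gamma]$ a candidate and search above $\tau$. Otherwise search below $\tau$.

\medskip\noindent
\emph{Step III: Selection.} Add the candidate $\gamma v$, and select as before.
\end{mdframed}

The search relies on the following tool, proved in Appendix~\ref{app:upper}.

\begin{lemma}[Minimization with Relative Errors]\label{lem:convex}
Given $\Lambda\ge2\xi>0$, there is a $\beta=\Theta(1/(m^2\log(\Lambda/\xi)))$, $\beta\le0.01$, with the following property. Let $\phi:[0,H]^m\to[\xi,\Lambda]$ be convex, and let an oracle evaluate it within a factor $1\pm\beta$. A polynomial-time algorithm makes $m^7\,\mathrm{polylog}(m\Lambda/\xi\delta)$ oracle calls, and either gives up or returns a point with $\phi\le26\xi$. If $\min\phi\le4\xi$, it gives up with probability at most $\delta$.
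\end{lemma}

Fix $\beta$ for $\xi=\gamma^2$ and $\Lambda=12mH$, and put
\[
\eta=\beta\gamma^2/16,\qquad V_0=\ip{f(\eta)}{v}.
\]
Lemma~\ref{lem:robust} at $p=0$ gives $u(\gamma v)\ge(1-\gamma)\ell_\eta(\gamma v)/\gamma\ge V_0-2\gamma$. So the candidate $\gamma v$ loses at most $8\gamma$ unless
\begin{equation}\label{eq:nontrivial}
\OPT_H>V_0+6\gamma .
\end{equation}
We assume \eqref{eq:nontrivial} in the correctness analysis. Write $p^\circ=p^*[\gamma]$. Then $u(p^\circ)>V_0$, so $c(p^\circ)>\eta$ by FOSD.

\subsubsection{Design and Analysis of the Integration Step}

\begin{lemma}\label{lem:model}
With $\tilde O(m^3H^2/\eta^2)$ queries, we can construct affine functions $\tilde\ell_c$, $c\in[\eta,1]$, whose maximum $\tilde U$ is computable in polynomial time, and $\tilde O(\sqrt{mH}/\gamma)$ targets in $[\eta,1]$. For every $H$-bounded $p$:
\begin{enumerate}
\item $\tilde U(p)\le U(p)+\eta$;
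\item if $c(p)\ge\eta$, then $\tilde U(p)\ge U(p)-\eta$;
\item some target $a$ has $\tilde\ell_a(p)\ge\tilde U(p)-\gamma^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We mix the threshold contracts of \cite{CCDH} with $z$, which will keep the payments small. Let $g_i$ pay $\frac12(\mathbf 1[\omega\ge i]+\omega/d)$ on outcome $\omega$. Its expected payment $G_i=(F_i+Z)/2$ is non-decreasing and concave, and $\sum_iG_i=dZ$. Substituting $F_i=2G_i-Z$ gives
\begin{equation}\label{eq:basis}
\ell_c(p)=p_0+\sum_iw_i(p)G_i(c)-c,\qquad w_i(p)=2(p_i-p_{i-1})-\frac{p_d-p_0}{d}.
\end{equation}
Here $|w_i(p)|\le3H$. Let $R=10dH$, and define
\[
A_i(r)=\frac{U(rg_i)}{r}=\max_c\Big(G_i(c)-\frac cr\Big),\qquad
\bar G_i(c)=\min_{r\in[\eta,R]}\Big(A_i(r)+\frac cr\Big)\ge G_i(c).
\]
Let $\bar\ell_c$ be \eqref{eq:basis} with $\bar G_i$ in place of $G_i$.

\emph{Duality.} Put $\bar c=c(Rz/2)$. By \eqref{eq:top}, $\bar c\ge c(p^\circ)>\eta$. We claim that
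\begin{equation}\label{eq:dual}
\max_{c\in[\eta,1]}\bar\ell_c(p)=\max_{c\in[\eta,\bar c]}\ell_c(p).
\end{equation}
If $s\in[1/R,1/\eta]$ is a supergradient of $G_i$ at $c$, then taking $r=1/s$ gives
\begin{equation}\label{eq:tangent}
\bar G_i(c')\le G_i(c)+s(c'-c)\qquad\text{for all }c'.
\end{equation}
By the optimality of $\bar c$, the number $2/R$ is a supergradient of $Z$ at $\bar c$. So for $c\in[\eta,\bar c]$, the left derivative of $G_i$ at $c$ is at least $1/R$. It is also at most $G_i(c)/c\le1/\eta$. Thus $\bar G_i=G_i$ on $[\eta,\bar c]$.

If $\bar c<1$, let $s_i$ be the larger of $1/R$ and the right derivative of $G_i$ at $\bar c$. It is a supergradient at $\bar c$ in $[1/R,1/\eta]$, and $\sum_is_i\le3d/R$. For $c>\bar c$, we have $\bar G_i(c)\ge\bar G_i(\bar c)$, so \eqref{eq:tangent} yields
$\bar\ell_c(p)-\bar\ell_{\bar c}(p)\le(9dH/R-1)(c-\bar c)\le0$. This proves \eqref{eq:dual}.

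\emph{Estimation.} Let $\alpha=\eta/(9dH)$. Take a geometric grid $\mathcal R$ from $\eta$ to $R$ with ratio at most $1+\alpha$ and $\tilde O(1/\alpha)$ points. For each $i$ and each scale $s\in\{R,R/2,R/4,\dots\}$ with $s\ge\eta$, repeat the following $\tilde O(\alpha^{-2})$ times: draw $t$ uniformly from $[0,s]$, query $tg_i$, and observe $\omega$. For $r\in\mathcal R\cap(s/2,s]$, let $\tilde A_i(r)$ be the average of
\[
\tfrac sr\,(g_i)_\omega\,\mathbf 1[t\le r]\in[0,2].
\]
By \eqref{eq:envelope}, its mean is $A_i(r)$. By Hoeffding's inequality, all these averages are accurate within $\alpha$.

Set $\tilde G_i(c)=\min_{r\in\mathcal R}(\tilde A_i(r)+c/r)\in[0,3]$. Since $A_i$ is nonnegative and non-decreasing, rounding $r$ down to the grid multiplies $A_i(r)+c/r$ by at most $1+\alpha$. As $\bar G_i\le2$, we get $|\tilde G_i-\bar G_i|\le3\alpha$. Define $\tilde\ell_c$ by \eqref{eq:basis} with $\tilde G_i$ in place of $G_i$. Then $|\tilde\ell_c(p)-\bar\ell_c(p)|\le9dH\alpha=\eta$, and properties 1 and 2 follow from \eqref{eq:top} and \eqref{eq:dual}. The $\tilde G_i$ are piecewise linear, so $\tilde U$ is a maximum over polynomially many breakpoints.

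\emph{Targets.} The average of the concave functions $\tilde G_i$ has slopes in $[1/R,1/\eta]$. Let $\theta=\gamma/\sqrt{3dH}$. The targets are $\eta$, $1$, and the points where this average crosses a multiple of $\theta$ or its slope crosses a power of $1+\theta$. There are $\tilde O(1/\theta)$ of them. Lemma~\ref{lem:chord} gives property 3, since $3dH\theta^2=\gamma^2$.
\end{proof}

The construction always has $|\tilde\ell_c(p)|\le11dH$, so $\phi_{a,\tau}\le\Lambda$ on $[0,H]^m$.

\subsubsection{Analysis of the Search Step}

\begin{lemma}\label{lem:target}
Some target $a$ has $\tilde\ell_a(v)\ge V_0+\gamma$ and $\phi_{a,\tau}(p^\circ)\le4\gamma^2$ for all $\tau\le\OPT_H$. Conversely, if $p$ is $H$-bounded, $\tau\le1$, and $\phi_{a,\tau}(p)\le26\gamma^2$, then $u(p[\gamma])\ge\tau-54\gamma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:model}, some target has $\tilde\ell_a(p^\circ)\ge U(p^\circ)-2\gamma^2$, and also $\tilde\ell_a(p^*)\le U(p^*)+\gamma^2$. Since $\tilde\ell_a$ is affine, Lemma~\ref{lem:robust} gives
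\[
\tilde\ell_a(v)-\tilde\ell_a(p^\circ)=\tfrac{1-\gamma}{\gamma}\big(\tilde\ell_a(p^\circ)-\tilde\ell_a(p^*)\big)\ge(1-\gamma)(\OPT_H-3\gamma)\ge\OPT_H-4\gamma .
\]
This bounds $\phi_{a,\tau}(p^\circ)$. With $\tilde\ell_a(p^\circ)\ge-2\gamma^2$ and \eqref{eq:nontrivial}, it also gives $\tilde\ell_a(v)\ge V_0+\gamma$.

For the converse, property 1 and the definition of $\phi_{a,\tau}$ give
\[
U(p[\gamma])-U(p)\ge\tilde\ell_a(p[\gamma])-\tilde\ell_a(p)-27\gamma^2
=\gamma\big(\tilde\ell_a(v)-\tilde\ell_a(p)\big)-27\gamma^2\ge\gamma\tau-53\gamma^2 .
\]
Now apply Lemma~\ref{lem:robust}.
\end{proof}

The next lemma is the source of the improvement. It can reach an additive error of $\beta\gamma^2$, although its cost grows only as $\gamma^{-2}$.

\begin{lemma}\label{lem:evaluate}
If $\tilde\ell_a(v)\ge V_0+\gamma$, then $\phi_{a,\tau}$ can be evaluated at any $H$-bounded $p$ within a factor $1\pm\beta$, using $\tilde O(H^2/(\beta\gamma)^2)$ queries.
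\end{lemma}
\begin{proof}
Write $\phi=\phi_{a,\tau}(p)$. Suppose we know an upper bound $\Phi\ge\phi$; initially $\Phi=\Lambda$. Let $t=\min\{1,2\Phi/\gamma\}$.

We claim that $c(p[t])\ge\eta$. If not, the response to $p[t]$ has expected value at most $V_0$, so $U(p[t])\le(1-t)U(p)+tV_0$. On the other hand,
\[
U(p[t])\ge\tilde\ell_a(p[t])-\eta\ge(1-t)(U(p)-\Phi)+t(V_0+\gamma)-\eta .
\]
Together these give $t\gamma\le(1-t)\Phi+\eta$. This is false for both possible values of $t$, since $\eta<\gamma^2\le\min\{\gamma,\Phi\}$.

By Lemma~\ref{lem:model}, we therefore know $U(p[t])$ within $\eta\le\beta\Phi/16$. By \eqref{eq:envelope},
\[
U(p)=U(p[t])-t\,\E[v_\omega-p_\omega],
\]
where $\omega$ is the outcome of querying $p[s]$ for a uniform $s\in[0,t]$. We estimate this expectation within $\beta\gamma/32$ using $\tilde O(H^2/(\beta\gamma)^2)$ queries. This determines $U(p)$, and hence $\phi$, within $\beta\Phi/8$.

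If the estimate of $\phi$ is at least $\Phi/4$, then $\phi\ge\Phi/8$, so the error is at most $\beta\phi$ and we stop. Otherwise $\phi\le\Phi/2$, and we repeat with $\Phi/2$. Since $\phi\ge\gamma^2$, there are $O(\log(\Lambda/\gamma^2))$ repetitions.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:second}}

\paragraph{Query Complexity.}
Since $1/\beta=\tilde O(m^2)$, Step I uses $\tilde O(m^7H^2/\eps^4)$ queries. Steps II and III use
\[
\tilde O\Big(\frac{\sqrt{mH}}{\eps}\cdot m^7\cdot\frac{m^4H^2}{\eps^2}\Big)=\tilde O\Big(\frac{m^{23/2}H^{5/2}}{\eps^3}\Big).
\]
If $\eps\le m^{-5}H^{-1/2}$, this is within the claimed bound. For larger $\eps$, the bound of Theorem~\ref{thm:first} is within it, and we run that algorithm instead.

\paragraph{Computational Complexity.}
The algorithm makes polynomially many calls to the procedures of Lemmas~\ref{lem:convex}, \ref{lem:model}, and \ref{lem:evaluate}, each of which takes polynomial time.

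\paragraph{Approximation Guarantee.}
Assume \eqref{eq:nontrivial}, and consider the target of Lemma~\ref{lem:target}. Its evaluations are accurate by Lemma~\ref{lem:evaluate}, so every test with $\tau\le\OPT_H$ returns a point. The binary search thus has a successful test with $\tau\ge\OPT_H-\gamma$, whose candidate loses at most $55\gamma$. If \eqref{eq:nontrivial} fails, then $\gamma v$ loses at most $8\gamma$. Other targets may produce poor candidates, but all candidates are $H$-bounded, and selection loses at most another $8\gamma$ as before. \qed

\section{Hardness of Learning Bounded Contracts}\label{sec:lower}

The three theorems of this section allow queries with arbitrarily large payments. Throughout, $C$ is a sufficiently large absolute constant, $H\ge1$, and $\delta=1/3$.

\begin{theorem}[Hardness of Learning]\label{thm:lower}
If $C\log^3(H/\eps)\le m\le1/\eps$, then the query complexity under FOSD and CDFP is
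\[
\Omega\Big(\frac{mH^{3/2}}{\eps^4\log^4(H/\eps)}\Big).
\]
\end{theorem}

Taking $H=1$ and $m=\mathrm{polylog}(1/\eps)$ shows that no polynomial bound has an exponent of $1/\eps$ below $4$. Taking $m=1/\eps=\mathrm{polylog}(H)$ shows that none has an exponent of $H$ below $3/2$.

\begin{theorem}[Hardness of Regret Minimization]\label{thm:regret}
If $T\ge C$ and $m\ge C\log^3T$, then every algorithm has regret $\Omega(T^{4/5}/\log T)$ on some instance satisfying FOSD and CDFP.
\end{theorem}

\begin{theorem}[Dependence on FOSD and CDFP]\label{thm:assumptions}
Let $m\ge C$ and $\eps\le1/(Cm^2)$. Under FOSD alone, and also under CDFP alone, the query complexity is $2^{\Omega(m)}$, even for instances with $O(m)$ actions.
\end{theorem}

We prove the first theorem here. The other two use the same construction and are proved in Appendix~\ref{app:lower}.

\subsection{The Instances}

The parameters are integers $n\ge4$ and $M,K\ge1$, a number $\Delta>0$, and $\mu\in\{\frac12+\rho,1\}$, where $\rho=8\Delta$. Set
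\[
Q=4n+1,\quad J=(K+1)Q,\quad\kappa=\frac1{8nH},\quad\zeta=\frac{4\rho\Delta}{H},\quad\lambda=\frac{4J\zeta}{M}=\frac{128J\Delta^2}{HM}.
\]
We will always ensure that
\begin{equation}\label{eq:conditions}
\Delta\le\frac1{128n},\qquad J\lambda\le\frac\Delta8,\qquad\Big(\mu-\frac12\Big)J\lambda\le\rho\Delta .
\end{equation}

\paragraph{Outcomes.}
In increasing order, there are outcomes $0$ and $1$, then $nM$ pairs of adjacent outcomes, then a top outcome. The pairs form $n$ groups of $M$ pairs. If $m>2nM+3$, we append outcomes that never occur. Outcome $0$ has value $0$, and all others have value $1$. A distribution is specified by numbers $X,B$ and a \emph{tilt} $b\in\mathbb R^n$:
\begin{center}
\begin{tabular}{ccccc}
\toprule
Outcome $0$ & Outcome $1$ & Lower, group $i$ & Upper, group $i$ & Top\\
\midrule
$1-2X+B$ & $(1-2n\kappa)X$ & $(\kappa X-b_i)/M$ & $(\kappa X+b_i)/M$ & $X-B$\\
\bottomrule
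\end{tabular}
\end{center}

\paragraph{Actions.}
The actions are $-1,0,\dots,J$. Action $-1$ is null, with all parameters zero. \emph{Step} $j$ leads from action $j-1$ to action $j$, with
\[
X_j-X_{j-1}=\lambda_j,\qquad B_j-B_{j-1}=\theta_j\lambda_j,\qquad c_j-c_{j-1}=\mu_j\lambda_j,\qquad\theta_j=\frac{j}{4J}.
\]
The lengths are $\lambda_0=1/4$, $\lambda_{Q+1}=\Delta$, and $\lambda_j=\lambda$ otherwise. The marginal costs are $\mu_0=\frac12$, then $\mu_j=\frac12+\rho$ for $1\le j\le Q+1$, and $\mu_j=\mu$ afterwards.

Actions $1,\dots,J$ form consecutive \emph{blocks} $0,\dots,K$ of size $Q$. A block consists of $2n$ \emph{left guards}, a \emph{middle action}, and $2n$ \emph{right guards}. On each side, the guards have the $2n$ tilts $\pm\frac\zeta4e_i$. In the reference instance $I_0$, all other tilts are zero. For $1\le k\le K$ and $\sigma\in\{\pm1\}^n$, the instance $I_{k,\sigma}$ differs only in that the middle action of block $k$ has tilt $\zeta\sigma/n$.

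All tilts have entries of size at most $\zeta/4\le\kappa/8$. So under a non-null action, each paired outcome has probability at least $\kappa/(8M)$, and outcomes $0$, $1$, and top have probability at least $1/8$. Action $0$ has welfare $3/8$. Step $j$ adds welfare $(2-\theta_j-\mu_j)\lambda_j\in[\frac34\lambda_j,\frac32\lambda_j]$. Hence ties are broken toward the larger index, and every welfare is at most $\frac38+2\Delta$.

\begin{lemma}
The instances satisfy FOSD and CDFP.
\end{lemma}
\begin{proof}
Each nonzero tail probability $F_\omega$, $\omega\ge1$, is a nonnegative multiple of $X$ plus either $X-B$ or $X-B+b_i/M$. On step $j$, the slope of the latter term with respect to $X$ is within $\zeta/(2M\lambda)=1/(8J)$ of $1-\theta_j$. These slopes are positive and non-increasing in $j$. So each tail is increasing and concave in $X$. In turn, $X$ is increasing and concave in the cost, because $\mu_j$ is non-decreasing.
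\end{proof}

\subsection{Analysis of the Guards}

Fix a contract $p$. If $b^j$ is the tilt of action $j$, the agent's utility for that action is
\[
\psi_j+\ip{y}{b^j},\qquad\psi_j=p_0+xX_j-tB_j-c_j .
\]
Here $t=p_{\rm top}-p_0\ge-p_0$, the number $y_i$ is the average of the upper minus the lower payment over the pairs of group $i$, and $x$ is the coefficient of $X$ in the expected payment. We call $\ip{y}{b^j}$ the \emph{bonus}. Note that
\[
\psi_j-\psi_{j-1}=\lambda_js_j,\qquad s_j:=x-t\theta_j-\mu_j .
\]

\begin{definition}
A contract is \emph{$\sigma$-correlated} if $\ip\sigma y>\frac n4\|y\|_\infty$. It \emph{probes} block $k\ge1$ if $t>0$ and the last step with $s_j\ge0$ joins two actions of block $k$.
\end{definition}

A contract probes at most one block, and this does not depend on the instance. If it is not $\sigma$-correlated, every bonus in $I_0$ and $I_{k,\sigma}$ is at most $\frac\zeta4\|y\|_\infty$. Some left guard and some right guard of every block attain this bonus. We call such guards \emph{leading}.

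\begin{lemma}\label{lem:gap}
In $I_{k,\sigma}$, some $H$-bounded contract induces the middle action of block $k$ and has $U\le4\rho\Delta$. Every contract that is not $\sigma$-correlated has $u(p)\le\OPT_H-\Delta/4$.
\end{lemma}
\begin{proof}
In each pair of group $i$, pay $H$ on the upper outcome if $\sigma_i=1$ and on the lower one otherwise. Pay $p_1$ on outcome $1$ and nothing elsewhere. Then $t=0$, $y=H\sigma$, and $x=(1-\frac1{4H})p_1+\frac18$. Choose $p_1\le\frac12$ so that $x=\frac12$.

By \eqref{eq:conditions}, every $\psi_j$ lies in $[-2\rho\Delta,0]$. The middle action of block $k$ has bonus $H\zeta=4\rho\Delta$, and all other bonuses are at most $\rho\Delta$. This proves the first claim. It follows that $\OPT_H\ge\frac38+\frac34\Delta-4\rho\Delta\ge\frac38+\frac\Delta2$.

Now let $p$ be uncorrelated. If its response precedes block $1$, the welfare is at most $\frac38+\frac32J\lambda\le\frac38+\frac\Delta4$. Otherwise the response $j$ has $\psi_j\ge\psi_g$ for a leading guard $g$ of block $0$. So some step after $g$ has a nonnegative slope $s$, which gives $x\ge\frac12+\rho-\frac{p_0}4$. Then
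\[
U(p)\ge\psi_0=p_0+\frac x4-\frac18\ge\frac\rho4=2\Delta ,
\]
and $u(p)\le\frac38$.
\end{proof}

\begin{lemma}\label{lem:information}
Suppose that $p$ is not $\sigma$-correlated. If $p$ does not probe block $k$, its outcome distributions in $I_0$ and $I_{k,\sigma}$ coincide. In any case, their KL divergence is at most $\chi:=C(n^2\lambda^2+n\Delta^4/H)$.
\end{lemma}
\begin{proof}
The distributions coincide unless the middle action $h$ of block $k$ is the response in at least one of the two instances. Suppose that it is. Let $g<h<g'$ be leading guards of block $k$. Then $\psi_h\ge\psi_g$ and, by tie-breaking, $\psi_h>\psi_{g'}$. So between $g$ and $g'$, a step with $s_j\ge0$ precedes a step with $s_j<0$. Both have marginal cost $\mu$, so $t>0$.

Consequently, $s_0,\dots,s_J$ is strictly decreasing, and $p$ probes block $k$. Moreover, $\psi$ increases strictly up to $g$ and decreases strictly after $g'$. As $g$ and $g'$ have the largest bonus, the responses in \emph{both} instances lie between $g$ and $g'$.

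These two responses differ by at most $4n\lambda$ in $X$ and in $B$, and by at most $\zeta$ in the Euclidean norm of the tilt. By the lower bounds on the outcome probabilities, their chi-squared divergence is $O(n^2\lambda^2+\zeta^2/\kappa)$. This bounds the KL divergence, and $\zeta^2/\kappa=O(n\Delta^4/H)$.
\end{proof}

\begin{lemma}\label{lem:hybrid}
Suppose that an algorithm names at most $T$ contracts, counting its output, and that at most $N$ of its queries probe a block. Run it on $I_{k,\sigma}$ for uniformly random $(k,\sigma)$. It names a $\sigma$-correlated contract with probability at most
\[
Te^{-n/32}+\sqrt{\chi N/K}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal E_\sigma$ be the event of naming such a contract. In $I_0$, the contracts are independent of $\sigma$. By Hoeffding's inequality, $\mathcal E_\sigma$ has probability at most $Te^{-n/32}$ there, on average over $\sigma$.

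Consider a hybrid oracle that answers $\sigma$-correlated queries as $I_0$ does, and other queries as $I_{k,\sigma}$ does. It agrees with $I_{k,\sigma}$ until $\mathcal E_\sigma$ occurs, so $\mathcal E_\sigma$ has the same probability under both. Let $N_k$ be the expected number of queries probing block $k$ in $I_0$. By Lemma~\ref{lem:information} and the chain rule, the KL divergence of the transcript in $I_0$ from the hybrid transcript is at most $\chi N_k$. By Pinsker's inequality, the probabilities of $\mathcal E_\sigma$ differ by at most $\sqrt{\chi N_k}$. Averaging and using $\sum_kN_k\le N$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Choose $\Delta=8\eps$, $\mu=\frac12+\rho$, and
\[
n=\lceil200\ln(H/\eps)\rceil,\qquad M=\Big\lfloor\frac{m-3}{2n}\Big\rfloor,\qquad K=\Big\lfloor\frac{M\sqrt H}{n^2}\Big\rfloor .
\]
The range of $m$ gives $M\ge n^2$ and $M\Delta\le4/n$. Also $n>100$ and $J\le10nK\le10M\sqrt H/n$. Hence
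\[
n\lambda\le\frac{1280\Delta^2}{\sqrt H},\qquad J\lambda\le\frac{12800M\Delta^2}{n^2}\le\frac{51200\Delta}{n^3}\le\frac\Delta8 .
\]
So \eqref{eq:conditions} holds, $\chi=\Theta(n\Delta^4/H)$, and $K/\chi=\Theta(mH^{3/2}/(n^4\eps^4))$.

Suppose that an algorithm makes $N\le K/(16\chi)$ queries. Then $N+1\le(H/\eps)^5$, so $(N+1)e^{-n/32}\le\eps\le1/4$. By Lemma~\ref{lem:hybrid}, its output is uncorrelated with probability at least $1/2$ on some $I_{k,\sigma}$. By Lemma~\ref{lem:gap}, it then loses at least $\Delta/4=2\eps$. \qed

\subsection{Discussion}

The optimal exponents of $H$ and $1/\eps$ are attained by different algorithms. We do not know whether $\mathrm{poly}(m)\cdot\tilde O(H^{3/2}/\eps^4)$ queries suffice. At the rate $\eps^{-4}$, the best exponent of $m$ lies between $1$ and $7$ and remains open. Our lower bounds use at least polylogarithmically many outcomes, so they leave room for faster rates when $m$ is fixed.

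\appendix

\section{Missing Proofs from Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:convex}}

We use two standard facts.
\begin{itemize}
\item \emph{Shallow cuts}~\cite[Section~3.3]{GLS}. For $g\ne0$, the set $\{y:\|y\|_2\le1,\ \ip gy\le\|g\|_2/(2m)\}$ lies in an explicit ellipsoid whose volume is $e^{-\Omega(1/m)}$ times that of the unit ball.
\item \emph{Smoothing}~\cite{FKM}. Let $b$ and $w$ be uniform in the unit ball and on the unit sphere of $\mathbb R^m$. The function $\bar\phi(x)=\E\phi(x+\nu b)$ has gradient $\frac m\nu\E[\phi(x+\nu w)w]$.
\end{itemize}
Let $\tilde\phi$ denote the oracle's answers, and set
\[
L=\lceil\log_{1.2}(\Lambda/\xi)\rceil,\qquad s=\frac1{2m(L+1)},\qquad\nu=\frac s{2\sqrt m},\qquad\beta=\frac\nu{50\sqrt m}.
\]
The algorithm returns a point only if $\tilde\phi\le25\xi$ there, which implies $\phi\le26\xi$.

Suppose that $\min\phi\le4\xi$. Shrink the simplex with vertices $0$ and the $He_i$ toward a minimizer, by the factor $\xi/\Lambda$. By convexity, $\phi\le5\xi$ on the resulting simplex $S$. We maintain an ellipsoid containing $S$, starting from the ball circumscribing $[0,H]^m$. Each iteration returns a point or makes a shallow cut. Since $S$ has volume $(H\xi/\Lambda)^m/m!$, only $O(m^2\log(m\Lambda/\xi))$ cuts can preserve it. The algorithm gives up after that many.

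\paragraph{Finding a Cutting Point.}
Use coordinates in which the current ellipsoid is the unit ball. If the ball of radius $1/(2m)$ is not inside the domain, then a facet of the domain gives a shallow cut. Otherwise, start at $x=0$. While some neighbor $x\pm se_i$ has an oracle value above $1.25\,\tilde\phi(x)$, move there. Each move multiplies $\phi$ by more than $1.2$. So there are at most $L$ moves, and all evaluated points have norm at most $1/(2m)$.

At the final $x$, all neighbors have $\phi\le1.5\,\phi(x)$. Their convex hull contains the ball of radius $2\nu$ around $x$, so the same bound holds on that ball. If $\tilde\phi(x)\le25\xi$, return $x$. Otherwise $\phi(x)\ge20\xi$, and every vertex $y$ of $S$ has $\phi(y)\le\phi(x)/4$.

\paragraph{Finding a Cut.}
By convexity, $\bar\phi(x)\ge\phi(x)$, and
\[
\bar\phi\Big(\frac{x+y}2\Big)\le\frac12\phi(y)+\frac12\E\phi(x+2\nu b)\le\frac78\phi(x).
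\]
As $\bar\phi$ is convex, $\ip{\nabla\bar\phi(x)}{y-x}\le-\phi(x)/4$.

Let $g$ be the average of independent samples of $\frac m\nu\tilde\phi(x+\nu w)w$. Whatever the oracle's errors, the inner product of one sample with $y-x$ is at most
\[
\frac m\nu\Big(\phi(x+\nu w)\ip w{y-x}+1.5\,\beta\phi(x)\,|\ip w{y-x}|\Big).
\]
Since $\|y-x\|_2\le2$, we have $\E|\ip w{y-x}|\le2/\sqrt m$. So the displayed variable has mean at most $(-\frac14+\frac3{50})\phi(x)<-\phi(x)/8$, and absolute value at most $4m\phi(x)/\nu$. By Hoeffding's inequality, $\tilde O(m^2/\nu^2)=\tilde O(m^5)$ samples give $\ip g{y-x}<0$ for all $m+1$ vertices, with high probability.

Then $g\ne0$ and $\ip gy\le\ip gx\le\|g\|_2/(2m)$ on $S$, which is a shallow cut. Over all iterations, the algorithm makes $\tilde O(m^7)$ oracle calls. \qed

\section{Missing Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:regret}}

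Choose $n=\lceil64\ln T\rceil$, $K=1$, $M=8J^2$, $\mu=1$, and $\Delta=T^{-1/5}$. This uses $O(\log^3T)$ outcomes. We have $J\lambda\le16\Delta^2=2\rho\Delta$, so \eqref{eq:conditions} holds for large $T$, and $\chi=O(n\Delta^4)$.

By Lemma~\ref{lem:gap}, the largest welfare exceeds $\OPT_H$ by at most $\frac32J\lambda+4\rho\Delta\le56\Delta^2$. So every round, even with unbounded payments, has regret at least $-56\Delta^2$. A round with an uncorrelated contract has regret at least $\Delta/4$. A probing contract has $x\ge\mu=1$, so $U\ge\psi_0\ge1/8$, and its regret is at least $1/10$.

Let $N=\lfloor1/(16\chi)\rfloor=\Omega(T^{4/5}/\log T)$. Apply Lemma~\ref{lem:hybrid} to the algorithm stopped after its $N$-th probe or after round $T$, whichever comes first. On some $I_{1,\sigma}$, with probability at least $1/2$, all contracts up to that time are uncorrelated. The regret of the full algorithm is therefore at least
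\[
\frac12\min\Big\{\frac{T\Delta}4,\frac N{10}\Big\}-56\Delta^2T=\Omega\Big(\frac{T^{4/5}}{\log T}\Big).
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:assumptions}}

Choose $K=M=1$, $n=\lfloor(m-3)/2\rfloor$, $\mu=\frac12+\rho$, and $\Delta=8\eps$. Then $J=O(m)$, and \eqref{eq:conditions} holds because $\eps\le1/(Cm^2)$.

We give two modifications of the instances. In each, Lemma~\ref{lem:gap} remains true, the welfares are distinct, and no uncorrelated contract induces the middle action of block $1$ in $I_0$ or $I_{1,\sigma}$. Uncorrelated queries then have the same outcome distribution in both instances, so Lemma~\ref{lem:hybrid} holds with $\chi=0$. A learner with $N$ queries thus succeeds with average probability at most $(N+1)e^{-n/32}$, which proves the theorem.

\paragraph{FOSD Alone.}
Set every $\theta_j=0$. The slopes of $X+b_i$ with respect to $X$ are at least $1-1/(8J)$, so FOSD holds. The welfare bounds and the proof of Lemma~\ref{lem:gap} are unchanged. All steps inside block $1$ now have the same $s_j$. As in Lemma~\ref{lem:information}, inducing the middle action would require one of them to be nonnegative and another negative, which is impossible.

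\paragraph{CDFP Alone.}
Keep the original $B_j$ and tilts. On the steps $j>Q+1$, which are those inside block $1$, set $X_j=X_{j-1}$ and $c_j-c_{j-1}=\rho\lambda$.

On these steps the cost increments are equal, and each nonzero tail changes by an amount within $\lambda/(8J)$ of $-\theta_j\lambda$. These changes are negative and non-increasing in $j$. The earlier slopes are positive and non-increasing as before. So CDFP holds.

Step $Q+1$ adds welfare at least $\Delta$. Inside block $1$, welfare decreases strictly, by less than $J\lambda\le\Delta/8$ in total. So all welfares are distinct, and those of block $1$ lie in $[\frac38+\frac34\Delta,\frac38+2\Delta]$.

On the modified steps,
\[
\psi_j-\psi_{j-1}=-\lambda(t\theta_j+\rho).
\]
For the contract in the first part of Lemma~\ref{lem:gap}, this equals $-\rho\lambda$ as before. In the second part, the step with a nonnegative increment may now be a modified one. In that case $t\le-4\rho$, so the null action gives $U(p)\ge p_0\ge4\rho\ge2\Delta$, and the conclusion stands.

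Finally, suppose that an uncorrelated contract induces the middle action. Comparing with leading guards, a nonnegative increment of $\psi$ precedes a nonpositive one inside block $1$. The former forces $t<0$. But then the increments are strictly increasing, a contradiction. \qed

\end{document}
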